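\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\title{The Cut Loci of Sol and its Relatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \medskip}
\def\R{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\maketitle

\begin{abstract}
For a real $n\times n$ matrix $A$, let $G_A=\R^n\rtimes_A\R$, with the left-invariant metric
$$|e^{-zA}dx|^2+dz^2.$$
Sol is the case $A={\rm diag}(1,-1)$. Coiculescu and Schwartz proved that a geodesic segment in Sol minimizes distance if and only if its length is at most the period of its height function. We prove this rule for every normal matrix $A$, in every dimension. The case $A={\rm diag}(1,-\alpha)$ is a conjecture of Coiculescu. We also prove that the rule holds for {\it all\/} left-invariant metrics on $G_A$ if and only if $(A-a)(A+b)=0$ for some $a,b\geq 0$. In particular, it holds for all left-invariant metrics on Sol. We then describe the cut loci and the singular sets of the metric spheres, and we show that the metric spheres of every $G_A$ are topological spheres.
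\end{abstract}

\section{Introduction}

\subsection{Background}

Among Thurston's eight geometries, Sol has the least symmetry, and its distance function is correspondingly hard to understand. Its geodesics were analyzed by M. Grayson [{\bf G}] and M. Troyanov [{\bf T1}]. Most of them rise and fall periodically while drifting horizontally. In [{\bf CS}], M. Coiculescu and R. Schwartz proved that such a geodesic minimizes distance for exactly one period. From this they obtained the cut locus and showed that the metric spheres are topological spheres. Schwartz [{\bf S}] applied the result to area growth, and Troyanov [{\bf T2}] has recently given another account of it.

In [{\bf C}], Coiculescu studied the groups $G_\alpha$ with metrics
$$e^{-2z}dx^2+e^{2\alpha z}dy^2+dz^2.$$
He conjectured that the same rule describes the minimizers for all $\alpha\in(0,1]$. He showed that no geodesic minimizes beyond its period, and he proved the converse for $\alpha=1/2$. As far as we know, $1$ and $1/2$ were the only settled values. Both proofs use a formula for the period as an elliptic integral.

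There is related work in two other directions. R. Garc\'ia-Lara [{\bf GL}] computed the volume entropy of the analogous metrics in higher dimensions, by a method which avoids the cut locus. For the sub-Riemannian structure on Sol, the cut locus was found by Y. Butt, Yu. Sachkov and A. Bhatti [{\bf BSB}]. For its non-unimodular relatives, A. Da Silva, L. Grama, D. Novaes and M. Quispe Tusco [{\bf DGNQ}] proved that the period is an upper bound for the cut time, and raised the question of equality.

In this paper we give an argument which needs no formula for the period and works in all dimensions.

\subsection{Main Results}

The group $G_A$ is $\R^n\times\R$ with the law
$$(x,z)*(x',z')=(x+e^{zA}x',z+z').$$
We call $z$ the {\it height\/}. Unless we say otherwise, $G_A$ carries the {\it canonical metric\/} $|e^{-zA}dx|^2+dz^2$. Put
\begin{equation}
B=A^T,\qquad Q(z)=e^{zA}e^{zB},\qquad U_p(z)=\ip{Q(z)p}{p}=|e^{zB}p|^2.
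\end{equation}
Each geodesic has a constant {\it momentum\/} $p\in\R^n$, and satisfies
\begin{equation}\label{geo}
\dot x=Q(z)p,\qquad \ddot z=-\tfrac12U_p'(z).
\end{equation}
We define the {\it period\/} $L$ of a unit speed geodesic as follows.
\begin{itemize}
\item If $z(t)$ is periodic and nonconstant, $L$ is its least period.
\item If $z(t)$ is constant and $U_p''(z)>0$, then $L=2\pi/\sqrt{U_p''(z)/2}$.
\item Otherwise $L=\infty$.
\end{itemize}
Following [{\bf CS}], a geodesic segment of length $T$ is {\it small\/} if $T<L$, {\it perfect\/} if $T=L$, and {\it large\/} if $T>L$. Any left-invariant metric on $G_A$ is isometric to the canonical metric for some other matrix (see \S\ref{metric}), so these words make sense for all such metrics. We say that a metric {\it obeys the period rule\/} if its distance minimizing segments are exactly the small and perfect ones.

\begin{theorem}[Main]
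Let $A$ be a real square matrix of any size.
\begin{enumerate}
\item If $AA^T=A^TA$, the canonical metric on $G_A$ obeys the period rule.
\item All left-invariant Riemannian metrics on $G_A$ obey the period rule if and only if $(A-a)(A+b)=0$ for some real numbers $a,b\geq0$.
\end{enumerate}
\end{theorem}

Either statement contains Coiculescu's conjecture. Statement 1 covers all the metrics $\sum e^{-2a_iz}dx_i^2+dz^2$. Statement 2 covers all left-invariant metrics on Sol, on the groups $G_\alpha$ with $\alpha>0$, and on the horospherical products of two real hyperbolic spaces.

For Sol we can be completely explicit. Up to scaling and automorphisms, its left-invariant metrics are
\begin{equation}\label{solc}
\frac{e^{-2z}dx^2-2c\,dx\,dy+e^{2z}dy^2}{1-c^2}+dz^2,\qquad |c|<1.
\end{equation}
The main theorem of [{\bf CS}] is the case $c=0$ of the next result, in which AGM is the arithmetic-geometric mean.

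\begin{corollary}\label{agm}
In the metric of Equation \ref{solc}, the geodesic leaving the identity with velocity $(p_1+cp_2,\ cp_1+p_2,\ \zeta)$ minimizes distance on the time interval $[0,1]$ if and only if
$${\rm AGM}\Big(\sqrt{|p_1p_2|},\ \tfrac12\sqrt{(|p_1|+|p_2|)^2+\zeta^2}\Big)\leq\pi.$$
\end{corollary}

Now we turn to the cut locus. Let $E:\R^{n+1}\to G_A$ be the Riemannian exponential map at the identity. A vector $V=(p,\zeta)$ is small, perfect, or large if the segment $E([0,1]V)$ is. Its {\it partner\/} is $(p,-\zeta)$. Let $N'$ and $\partial N'$ be the sets of small and perfect vectors, and put
$$\partial N=E(\partial N'),\qquad N=G_A-\partial N,\qquad \Pi=\{z=0\}\subset G_A.$$

\begin{theorem}[Cut Locus]
Suppose that $A$ is normal, or else that $(A-a)(A+b)=0$ with $a,b>0$.
\begin{enumerate}
\item The cut locus of the identity is $\partial N$. It lies in $\Pi$, and $E:N'\to N$ is a diffeomorphism.
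\item Distinct perfect vectors have the same image under $E$ if and only if they are partners.
\item $\partial N$ is homeomorphic to the set of $p\in\R^n$ such that $|p|\leq1$ and $U_p(z)\to\infty$ as $|z|\to\infty$.
\end{enumerate}
\end{theorem}

When $n=2$ and $\det A<0$, the set in Statement 3 is a closed disk minus two diameters, so the cut locus has four components.

\begin{theorem}[Sphere]
For every $A$ and every left-invariant Riemannian metric on $G_A$, the metric spheres are topological spheres. If the canonical metric obeys the period rule, then the sphere $S_r$ of radius $r$ about the identity is smooth away from $\partial N$, and it fails to be a $C^2$ hypersurface near each point of $S_r\cap\partial N$.
\end{theorem}

\noindent{\bf Remarks:}\newline
(1) In Sol, the sphere of radius $\pi\sqrt2$ is therefore not $C^2$ at the points $(\pm\pi,\pm\pi,0)$. Its smoothness there was left open in [{\bf CS}].
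\newline
(2) Lemmas \ref{cont} and \ref{mono} also prove the conjecture on the period function stated in [{\bf C}, Conjecture 3.6]. In \S\ref{conseq} we compute the injectivity radius for symmetric $A$, and we answer the question from [{\bf DGNQ}] when $\det A<0$.
\newline
(3) When $n=2$ and $\det A=0$, the spaces are $\R^3$, $\mathbb H^2\times\R$, Nil, and $\widetilde{\rm SL}_2(\R)$ with rotationally symmetric metrics. We claim no novelty in these cases.
\newline
(4) Statement 2 of the Main Theorem classifies groups. On the remaining groups, we do not classify the individual metrics which obey the rule, and we do not find the cut locus of those which violate it.

\subsection{Proof Outline}

We use standard facts about the index form and the cut locus, for which see [{\bf KN}, Ch. VIII]. In particular, a proper subsegment of a minimizer is the only minimizer between its endpoints. Also, if the index form of a segment is nonnegative, then no interior point is conjugate to the initial point.

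\medskip\noindent{\bf Step 1:}
For any $A$, perfect segments from the identity end in $\Pi$, and large segments do not minimize. This is the partner argument of [{\bf CS}] and [{\bf C}].

\medskip\noindent{\bf Step 2:}
For any $A$, the period rule holds provided that small segments have no conjugate points. We prove this by lifting paths which avoid $\Pi$. Steps 1 and 2 are in \S2.

\medskip\noindent{\bf Step 3:}
We rule out conjugate points. This is the heart of the paper, and it occupies \S3. By symmetry it comes down to an inequality over half a period, the Half Turn Theorem. For diagonal $A$ we prove one Poincar\'e inequality for each eigenvalue and add them up. For $A$ satisfying a quadratic equation we use monotonicity of the period.

\medskip\noindent{\bf Step 4:}
In \S4 we give two kinds of counterexample, and we show that each matrix excluded by Statement 2 degenerates to one of them. Then we deduce the main results.

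\medskip
Three calculations are postponed to \S5.

\section{Basic Structure}

In this chapter $A$ is arbitrary.

\subsection{The Metric and its Geodesics}\label{metric}

Given an inner product on the Lie algebra of $G_A$, choose an orthonormal basis of the ideal $\R^n$ and an upward unit normal to this ideal. The normal acts on $\R^n$, in this basis, by a matrix $A'$ which is conjugate to a positive multiple of $A$. So there is an isometric isomorphism onto $G_{A'}$ with its canonical metric, and it multiplies heights by a constant. Every conjugate of a positive multiple of $A$ arises in this way.

The canonical metric is $\ip{Q^{-1}dx}{dx}+dz^2$. For any metric of this form, Equation \ref{geo} is the Euler--Lagrange equation, and the squared speed is $\dot z^2+U_p(z)$. Since $Q(0)$ is the identity, the geodesic with initial vector $(p,\zeta)$ has momentum $p$. Along a geodesic we write $U=U_p$ and $w=\frac12U''(z(t))$. Dots denote time derivatives, and primes on $U$ and $Q$ denote derivatives in $z$. Differentiating Equation \ref{geo} gives
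\begin{equation}\label{hill}
\dddot z+w\dot z=0.
\end{equation}
Left translations shift both the height and the graph of $U$ by a constant, so they preserve periods.

If $A$ is normal then $Q(z)=e^{z(A+B)}$. Thus $A$ and its symmetric part define the same metric, and after an orthogonal change of coordinates we may take $A$ to be diagonal.

\subsection{The Period Function}

The three clauses defining $L$ assign a {\it time period\/} $P\in(0,\infty]$ to any solution of $\ddot z=-\frac12U'(z)$. Let $P(V)$ be the time period of $t\to E(tV)$. Then $P(sV)=P(V)/s$ for $s>0$. So $V$ is small when $P(V)>1$ and perfect when $P(V)=1$.

\begin{lemma}\label{cont}
The time period depends continuously on the initial data and on the smooth potential $U\geq0$, where potentials have the topology of local $C^2$ convergence. In particular, $N'$ is open and $N'\cup\partial N'$ is closed.
\end{lemma}

\startproof
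If $z$ is a nonconstant solution, the zeros of $\dot z$ are simple and $z$ is even about each of them. Hence $z$ is periodic if and only if $\dot z$ has two zeros, and then consecutive zeros are $P/2$ apart.

Take a convergent sequence of potentials and initial data. The solutions $z_k$ converge to a solution $z$ in $C^2$ on bounded intervals. Suppose first that $z$ is nonconstant. If $P<\infty$, then $P_k\to P$ because simple zeros persist. If $P=\infty$, then $P_k\to\infty$, since a bounded subsequence of periods would make $z$ periodic.

Suppose that $z$ is constant. The result is clear for those $z_k$ which are constant. The others satisfy Equation \ref{hill} with coefficients $w_k$ which tend to the constant $w$ uniformly on bounded intervals. The Sturm comparison theorem gives $P_k/2\to\pi/\sqrt w$ if $w>0$, and $P_k\to\infty$ if $w\leq0$.
\endproof

\subsection{The Index Form}

All test functions below are continuous and piecewise smooth. Given a field $(\xi,h)$ along a geodesic segment, with values in $\R^n\times\R$, define
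\begin{equation}\label{index}
I(\xi,h)=\int\Big(\dot h^2-wh^2+\ip{Q^{-1}\eta}{\eta}\Big)dt,\qquad \eta=\dot\xi-hQ'p.
\end{equation}
On fields which vanish at both ends, this is the index form. We check this in \S\ref{second}. For a constant vector $q\in\R^n$ define
\begin{equation}\label{J}
J(h,q)=\int\Big(\dot h^2-wh^2+2h\ip{Q'p}{q}-\ip{Qq}{q}\Big)dt.
\end{equation}
We have $\ip{Q^{-1}\eta}{\eta}\geq-2\ip\eta q-\ip{Qq}q$. Integrating this, we find that
\begin{equation}\label{IJ}
I(\xi,h)\geq J(h,q)\qquad\mbox{whenever $\xi$ vanishes at both ends.}
\end{equation}

\subsection{Large Segments}

\begin{lemma}\label{partner}
If $V$ is perfect then $E(V)\in\Pi$, and the partner of $V$ is perfect and has the same image. No large segment is a minimizer.
\end{lemma}

\startproof
If $V$ is perfect then its height function $z(t)$ is $1$-periodic, so $z(1)=0$. The partner has the same momentum and has height function $z(-t)$. The integrals of $Q(z(t))p$ and $Q(z(-t))p$ over $[0,1]$ agree. This proves the first sentence.

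A large segment of nonconstant height contains a large subsegment starting at a point where $\dot z\neq0$. Translate this point to the identity. The initial perfect piece is a proper subsegment, and its partner is a different segment with the same length and endpoints. So the large segment does not minimize.

For a large unit speed segment of constant height and length $T$, take $h=\sin(2\pi t/T)$ and $\xi=(\int_0^th)\,Q'p$. These vanish at both ends, and $I(\xi,h)=\frac T2(4\pi^2/T^2-w)<0$.
\endproof

\subsection{The Lifting Lemma}

The next argument adapts the path lifting in the proof of the Cartan--Hadamard Theorem. Global inversion arguments of this general kind are also common in sub-Riemannian geometry; compare [{\bf BSB}].

\begin{lemma}[Lifting]
If $dE$ is nonsingular at every small vector, then the period rule holds.
\end{lemma}

\startproof
If $E(p,\zeta)=(x,z)$ then $\ip px=\int_0^1U_p\,dt$, which is positive unless $p=0$. So the only preimage of the point $(0,z)$ is the vector $(0,z)$.

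Let $V$ be small, with $E(V)=(x,z)$ and $z\neq0$. The path
$$\sigma(s)=((1-s)x,z),\qquad s\in[0,1],$$
avoids $\Pi$. We lift it through the local diffeomorphism $E|_{N'}$, starting at $V$. Suppose the lift exists on $[0,s_0)$. By the Gauss Lemma its norm is at most $|V|+{\rm length}(\sigma)$, so it has an accumulation point $V_0$ as $s\to s_0$. By Lemma \ref{cont}, $V_0$ is small or perfect. It is not perfect, because $E(V_0)=\sigma(s_0)\notin\Pi$. Hence $E$ has a local inverse at $V_0$, and this continues the lift through $s_0$.

The lift therefore exists on $[0,1]$, and it must end at $(0,z)$. A lift through a local diffeomorphism is determined by its final point. So $V$ is the only small preimage of $(x,z)$. On the other hand, some minimizer joins the identity to $(x,z)$, and it is small by Lemma \ref{partner}. Hence $d(0,E(V))=|V|$.

Since $E|_{N'}$ is an open map, the vectors just treated are dense in $N'$, and hence in $N'\cup\partial N'$. By continuity, $d(0,E(V))=|V|$ on all of this set. Lemma \ref{partner} gives the other half of the rule.
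\endproof

\subsection{Limits and Summands}

Call a matrix {\it good\/} if its canonical metric obeys the period rule. By Lemma \ref{partner} and continuity, $A$ is good as soon as all small segments minimize.

\begin{lemma}\label{closed}
A limit of good matrices is good. If a block diagonal matrix $A_1\oplus A_2$ is good, then $A_1$ is good.
\end{lemma}

\startproof
Let $A_k\to A$ with $A_k$ good, and let $V$ be small for $A$. By Lemma \ref{cont}, $V$ is small for $A_k$ when $k$ is large. The metrics converge uniformly on compact sets, and $E_k(V)\to E(V)$. A path from $0$ to $E(V)$ shorter than $|V|$ would thus give a path from $0$ to $E_k(V)$ shorter than $|V|$ in $G_{A_k}$, which is impossible.

For the second claim, Equation \ref{geo} shows that each geodesic of $G_{A_1}$ is a geodesic of $G_{A_1\oplus A_2}$ with the same period. If it minimizes in the bigger space, it minimizes in the smaller one.
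\endproof

\section{Controlling Conjugate Points}

\subsection{The Main Argument}

We call $A$ {\it quadratic\/} if $(A-a)(A+b)=0$ with $a,b>0$. The purpose of this chapter is to show that diagonal and quadratic matrices are good.

A {\it half turn\/} is a unit speed geodesic segment, defined on $[0,\ell]$, such that $\dot z$ is zero at the ends and positive in between. Thus $\ell=L/2$. We state three results and then combine them. The first holds for every $A$, and we prove it in \S\ref{hardyproof}.

\begin{lemma}\label{hardy}
On a half turn, let $\theta\in\R$ and put $W_\theta=w+\frac29\theta^2\dot z^2$. If $F(0)=F(\ell)=0$ then
$$\int_0^\ell e^{-\theta z}\dot F^2\,dt\ \geq\ \int_0^\ell e^{-\theta z}W_\theta F^2\,dt,$$
with equality exactly when $F$ is a multiple of $e^{\theta z/3}\dot z$.
\end{lemma}

When $A$ is quadratic we write $p=p_++p_-$, where $Bp_+=ap_+$ and $Bp_-=-bp_-$. We prove the second result in \S\ref{monoproof}.

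\begin{lemma}[Monotonicity]\label{mono}
Let $A$ be quadratic and let $p_+,p_-\neq0$. Then $U_p$ tends to $\infty$ at both ends of $\R$, and its only critical point is a nondegenerate minimum $z_0$. For $0<s<U_p(z_0)^{-1/2}$, let $\ell(s)$ be the length of a half turn with momentum $sp$. Then $d\ell/ds<0$.
\end{lemma}

The third result is the main one. Note that it puts no boundary conditions on $h$.

\begin{theorem}[Half Turn]
Let $A$ be diagonal or quadratic. For every nonzero function $h$ on a half turn, there is some $q\in\R^n$ with $J(h,q)>0$.
\end{theorem}

\begin{corollary}\label{nonneg}
Let $A$ be diagonal or quadratic. The index form of a perfect segment of nonconstant height is nonnegative.
\end{corollary}

\startproof
Use unit speed, and choose the origin of time so that $[0,\ell]$ is a half turn of the complete geodesic. The coefficients in Equation \ref{J} are then even and $2\ell$-periodic. Let $(\xi,h)$ vanish at the ends of our segment, and extend $h$ periodically. We may then compute $J(h,q)$ on $[-\ell,\ell]$. Write $h=h_e+h_o$ as a sum of an even and an odd function. The cross terms integrate to zero, so Equation \ref{IJ} gives
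$$I(\xi,h)\geq2\int_0^\ell(\dot h_o^2-wh_o^2)\,dt+2J(h_e,q),$$
where $J$ is now taken over the half turn. Since $h_o$ is odd and $2\ell$-periodic, it vanishes at $0$ and $\ell$. So the first term is nonnegative, by Lemma \ref{hardy} with $\theta=0$. The second is nonnegative for a suitable $q$, by the Half Turn Theorem. (If $h_e=0$, take $q=0$.)
\endproof

\begin{corollary}\label{good}
Diagonal matrices and quadratic matrices are good.
\end{corollary}

\startproof
Suppose first that $A$ has both a positive and a negative eigenvalue. For a dense set of $p$, the function $U_p$ tends to $\infty$ at both ends and has one critical point. This follows from convexity in the diagonal case and from Lemma \ref{mono} in the quadratic case. Hence a dense set of small vectors have nonconstant periodic height. Their segments lie in perfect ones, and so have nonnegative index form by Corollary \ref{nonneg}.

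For a fixed field on $[0,1]$, the integral in Equation \ref{index} is continuous in $V$. So every small segment has nonnegative index form. Since each small segment extends to a longer small segment, $dE$ is nonsingular on $N'$. Now apply the Lifting Lemma.

If $A$ is any diagonal matrix, then $A\oplus{\rm diag}(1,-1)$ is good, and so $A$ is good by Lemma \ref{closed}. A quadratic matrix without eigenvalues of both signs is scalar, hence diagonal.
\endproof

\subsection{Proof of the Half Turn Theorem: Diagonal Case}

In this section and the next, all integrals are over $[0,\ell]$ with respect to $dt$. Let $A={\rm diag}(a_1,\dots,a_n)$. Then
$$w=\sum_iw_i,\qquad w_i=2a_i^2p_i^2e^{2a_iz}.$$
The potential of a half turn is nonconstant, so $w>0$.

\begin{lemma}\label{poincare}
Let $\theta\in\R$ and $m=e^{\theta z}$, and let $c=\int mh/\int m$. Then
$$\int m(h-c)^2\leq\int\frac{m}{W_\theta}\dot h^2.$$
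\end{lemma}

\startproof
Call the left side $D$. The function $F(t)=\int_0^tm(h-c)$ vanishes at both ends, and $\int\dot F^2/m=D$. Lemma \ref{hardy} gives $\int W_\theta F^2/m\leq D$. Integration by parts and the Cauchy--Schwarz inequality now give
$$D=\int\dot F(h-c)=-\int F\dot h\leq D^{1/2}\Big(\int\frac m{W_\theta}\dot h^2\Big)^{1/2}.$$
This is the desired bound.
\endproof

Let $c_i$ be the mean of $h$ with respect to the weight $e^{2a_iz}$, and choose $q_i=2a_ip_ic_i$. Then $\ip{Q'p}q=2\sum c_iw_i$ and $\ip{Qq}q=2\sum c_i^2w_i$. Since $\int w_ih=c_i\int w_i$, Equation \ref{J} becomes
$$J(h,q)=\int\dot h^2-\sum_i\int w_i(h-c_i)^2+\sum_ic_i^2\int w_i.$$
We apply Lemma \ref{poincare} with $\theta=2a_i$ to the $i$th term of the first sum:
\begin{equation}
J(h,q)\geq\int\Big(1-\sum_i\frac{w_i}{w+\frac89a_i^2\dot z^2}\Big)\dot h^2+\sum_ic_i^2\int w_i.
\end{equation}
We have $\sum w_i=w$, and $a_i\neq0$ whenever $w_i\neq0$. So the coefficient of $\dot h^2$ is positive on $(0,\ell)$. Thus the first term is positive if $h$ is nonconstant, and the second is positive if $h$ is a nonzero constant. This settles the diagonal case.

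\subsection{Proof of the Half Turn Theorem: Quadratic Case}

The potential of a half turn is not monotone. Hence $p_+,p_-\neq0$, and the Monotonicity Lemma applies. Write $\ell'<0$ for $d\ell/ds$ at $s=1$.

\medskip\noindent{\bf 1. Choosing the Form of $q$:}
Let $y=e^{zB}p$. Then $y''=(a-b)y'+ab\,y$, and $w=|y'|^2+\ip y{y''}$. Therefore
$$\ip{Qp}{Bp}=\tfrac12U',\qquad\ip{Q'p}{Bp}=w,$$
$$\ip{QBp}{Bp}=|y'|^2=w-\tfrac12(a-b)U'-ab\,U.$$
Also $\int U'=-2\int\ddot z=0$. For $q=\beta Bp-\lambda p$, these identities give
\begin{equation}\label{Jquad}
J(h,q)=\int\Big(\dot h^2-w(h-\beta)^2-2\lambda(h-\beta)U'-\lambda^2U\Big)+ab\,\beta^2\int U.
\end{equation}

\noindent{\bf 2. A Variation through Half Turns:}
Let $z_s(t)$ be the height of the unit speed geodesic with momentum $sp$ which is lowest at $t=0$. Thus
$$\ddot z_s=-\tfrac12s^2U'(z_s),\qquad\dot z_s^2+s^2U(z_s)=1,\qquad\dot z_s(0)=\dot z_s(\ell(s))=0.$$
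Let $f=\partial z_s/\partial s$ at $s=1$. Differentiating, we get
\begin{equation}\label{f}
\ddot f+wf+U'=0,\qquad 2\dot z\dot f+U'f+2U=0,
\end{equation}
together with $\dot f(0)=0$ and $\dot f(\ell)=\frac12U'(z(\ell))\,\ell'$.

At the two ends, the second equation reads $U'f=-2$. Since $U'$ is negative at the bottom and positive at the top, $f(0)>0>f(\ell)$. We also get $f(\ell)\dot f(\ell)=-\ell'$. Next, $\int2\dot z\dot f=-\int2\ddot zf=\int U'f$, so the second equation integrates to $\int(U'f+U)=0$. Integrating by parts and using the first equation, we conclude that
\begin{equation}\label{ff}
\int\big(\dot f^2-wf^2-2fU'-U\big)=-\ell'-\int(U'f+U)=-\ell'.
\end{equation}

\noindent{\bf 3. Proof of the Inequality:}
Since $f(0)\neq f(\ell)$, we can write
$$h=h_0+\beta+\lambda f,\qquad h_0(0)=h_0(\ell)=0,$$
with constants $\beta,\lambda$. Use these constants in Equation \ref{Jquad}. The cross term is $2\lambda\int(\dot h_0\dot f-wh_0f-h_0U')$, which vanishes by Equation \ref{f}. By Equation \ref{ff},
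\begin{equation}
J(h,q)=\int(\dot h_0^2-wh_0^2)+(-\ell')\lambda^2+ab\,\beta^2\int U.
\end{equation}
All three terms are nonnegative, the first by Lemma \ref{hardy} with $\theta=0$. So we are done unless $\lambda=\beta=0$ and $h$ is a nonzero multiple of $\dot z$. In that case
$$J(h,\epsilon Bp)=2\epsilon\int wh+O(\epsilon^2),\qquad 2\int w\dot z=U'(z(\ell))-U'(z(0))>0,$$
and a small $\epsilon$ of the right sign makes $J$ positive. This completes the proof of the Half Turn Theorem.

\section{The Main Results}

\subsection{Two Ways to Violate the Rule}

\begin{lemma}\label{bad3}
Some nilpotent $3\times3$ matrix of rank $2$ is not good.
\end{lemma}

\startproof
Let $B(y_1,y_2,y_3)=(2y_2,y_3,0)$ and $p=(-1,0,1)/\sqrt2$. Then $e^{zB}p=(z^2-1,z,1)/\sqrt2$ and $U=(z^4-z^2+2)/2$. Since $U'(0)=0$ and $U''(0)<0$, the line $t\to(tp,0)$ is a unit speed geodesic of infinite period.

Here is another path to $(Tp,0)$. Climb to height $2$, move horizontally by $T\delta Q(2)p$, descend to height $0$, and move by $T(p-\delta Q(2)p)$. Since $U(2)=7$, its length is
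$$4+T\delta\sqrt7+T\big(1-7\delta+O(\delta^2)\big).$$
If we fix a small $\delta>0$, this is less than $T$ for large $T$.
\endproof

\begin{lemma}\label{bad2}
Suppose that $n=2$ and $\det A>0$. If some geodesic has finite period, then $A$ is not good.
\end{lemma}

\startproof
By hypothesis some $U=U_p$ has a strict local minimum $z_*$. We first find $z_0<z_1$ such that $U'(z_0)=0$, $U(z_0)=U(z_1)$, and $U<U(z_0)$ on $(z_0,z_1)$. If ${\rm tr}\,A=0$ then $U$ is periodic, and we take two consecutive global maxima. Otherwise, using the isometry $z\to-z$ from $G_A$ to $G_{-A}$, we may assume ${\rm tr}\,A>0$. Then $U\to0$ at $-\infty$ and $U\to\infty$ at $+\infty$. Let $z_0$ be the last point where $U$ attains its maximum over $(-\infty,z_*]$, and let $z_1$ be the next point where $U$ takes this value.

Replacing $p$ by a multiple of $e^{z_0B}p$, we arrange that $z_0=0$ and $|p|=1$. Then $\ip p{Bp}=\frac12U'(0)=0$, and $Bp\neq0$.

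Let $s>1$ be near $1$. As $U$ is analytic, the set where $s^2U\leq1$ meets $[0,z_1]$ in an interval $[\epsilon,z_1-\epsilon']$, with $U'\neq0$ at its ends. Consider the perfect unit speed segment with momentum $sp$ which starts at $(0,\epsilon)$. It has length $L$ and ends at some point $(X,\epsilon)$. By Equation \ref{geo},
$$\ip X{Bp}=\frac s2\int_0^LU'\,dt=0,\qquad s\ip Xp=\int_0^Ls^2U\,dt=L-\int_0^L\dot z^2\,dt.$$
Since $n=2$, it follows that $X$ is a positive multiple of $p$, and $|X|\leq L-\int_0^L\dot z^2dt$. As $s\to1$ we have $\epsilon\to0$, whereas
$$\int_0^L\dot z^2\,dt\to2\int_0^{z_1}\sqrt{1-U}\,dz>0.$$
The path which drops to $\Pi$, crosses in a straight line, and climbs back has length $|X|+2\epsilon$. For $s$ near $1$ this is less than $L$.
\endproof

\subsection{Proof of the Main Theorem}

Statement 1 follows from Corollary \ref{good} and the last paragraph of \S\ref{metric}.

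Let $\cal U$ be the set of matrices $A$ such that every conjugate of every positive multiple of $A$ is good. By \S\ref{metric}, Statement 2 is a description of $\cal U$. This set is closed under conjugation and positive scaling. By Lemma \ref{closed}, it is also closed under limits and under passing to direct summands.

Conjugates and positive multiples of quadratic matrices are quadratic. So $\cal U$ contains all quadratic matrices, by Corollary \ref{good}. Suppose that $(A-a)(A+b)=0$, where $a,b\geq0$ and $ab=0$. If just one of $a,b$ is zero, then $A-\epsilon$ or $A+\epsilon$ is quadratic for small $\epsilon>0$. If both are zero, the Jordan blocks of $A$ have size $1$ or $2$. Adding $\epsilon$ to the former and ${\rm diag}(\epsilon,-\epsilon)$ to the latter gives a matrix with square $\epsilon^2$. In all cases $A$ is a limit of quadratic matrices, so $A\in\cal U$.

For the converse, note that $\cal U$ is closed under restriction to invariant subspaces, because a block triangular matrix has conjugates which converge to its block diagonal part. Let $A\in\cal U$ have a minimal polynomial of degree $d$. There is a vector $v$ such that $v,Av,\dots,A^{d-1}v$ is a basis of an invariant subspace. The restriction $A_1$ of $A$ to this subspace lies in $\cal U$ and has the same minimal polynomial.

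Suppose $d\geq3$. In the basis $\{(\epsilon A)^jv\}$, the matrix of $\epsilon A_1$ converges to the nilpotent Jordan block of size $d$ as $\epsilon\to0$. Restricting again, we find that $\cal U$ contains the nilpotent Jordan block of size $3$. This contradicts Lemma \ref{bad3}.

Suppose the minimal polynomial is $t^2-\tau t+\delta$ with $\delta>0$. Choose $k>\sqrt\delta$. Then $A_1$ is conjugate to the transpose of
$$B=\begin{pmatrix}0&-\delta/k\\k&\tau\end{pmatrix}.$$
For $p=(1,0)$ we have $U'(0)=0$ and $\frac12U''(0)=k^2-\delta>0$. So the geodesic $t\to(tp,0)$ has finite period. This contradicts Lemma \ref{bad2}.

Hence either $A$ is scalar, or $d=2$ and $\delta\leq0$. In both cases $A$ satisfies an equation of the required form. This finishes the proof.

\subsection{Proof of the Cut Locus Theorem}

We may assume that $A$ is diagonal or quadratic. The end heights of a half turn are simple roots of $U_p=1$. So each half turn belongs to a smooth family of half turns, parametrized by the nearby momenta $p$. Let $X(p)=x(\ell)-x(0)$ be the horizontal displacement in this family.

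\begin{lemma}\label{hol}
The map $X$ is a local diffeomorphism.
\end{lemma}

\startproof
Suppose $dX_p(v)=0$. Let $(x_s,z_s)$ be the half turn with momentum $p+sv$, translated so that $x_s(0)=0$, and reparametrized with constant speed $\nu_s$ on the fixed interval $[0,\ell]$. Here $\nu_0=1$. Its new momentum is $p_s=\nu_s(p+sv)$. Let $\xi,h,r$ be the derivatives of $x_s,z_s,p_s$ at $s=0$. Both $\xi$ and $\dot h$ vanish at the ends, and Equation \ref{geo} gives
$$\dot\xi=hQ'p+Qr,\qquad\ddot h+wh=-\ip{Q'p}r.$$
Therefore
$$I(\xi,h)=\int_0^\ell\big(h\ip{Q'p}r+\ip{Qr}r\big)dt=\int_0^\ell\ip{\dot\xi}r\,dt=0.$$
By Equation \ref{IJ} and the Half Turn Theorem, $h=0$. The last display then gives $r=0$. So $\nu_s^2=U_{p_s}(z_s(0))$ has derivative zero at $s=0$, and hence $v=r=0$.
\endproof

\noindent{\bf Proof of Statement 1:}
The Main Theorem says that $\partial N'$ is the tangential cut locus. In any complete manifold, the exponential map takes the open region inside the tangential cut locus diffeomorphically onto the complement of the cut locus. Lemma \ref{partner} gives $\partial N\subset\Pi$.
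\endproof

\noindent{\bf Proof of Statement 2:}
Fix $g\in\partial N$. Let $K$ be the set of perfect preimages $(p,\zeta)$ of $g$ with $\zeta\leq0$. By Lemma \ref{partner}, it is enough to show that $K$ is a single point.

We first show that $K$ is connected. Let $D_\epsilon\subset N$ be the part of the Euclidean $\epsilon$-ball about $g$ where $z>0$. Its preimage $D'_\epsilon$ in $N'$ is connected by Statement 1, and bounded because small segments minimize. So $K^*=\bigcap_\epsilon\overline{D'_\epsilon}$ is a nested intersection of compact connected sets, and hence is connected. We claim that $K=K^*$.

If $V=(p,\zeta)$ is perfect and $\zeta<0$, then $E(tV)$ has positive height for $t$ slightly less than $1$. A perfect vector with $\zeta=0$ is a limit of perfect vectors with $\zeta<0$, by Lemma \ref{cont}. These two facts give $K\subset K^*$. Conversely, let $V=(p,\zeta)\in K^*$. It is small or perfect and $E(V)=g\notin N$, so it is perfect. Suppose $\zeta>0$. For a small vector $V_1$ near $V$, the height increases on the short time interval $[1,P(V_1)]$ and ends at $0$. So $E(V_1)$ has negative height, which contradicts $V\in K^*$. This proves the claim.

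At most one $V\in K$ has constant height, because $E(V)=V$ for such a vector. Let $V\in K$ have nonconstant height. A perfect vector near $V$, with unit normalization $(p,\zeta)$, has image $(2X(p),0)$. By Lemma \ref{hol}, the vectors of $K$ near $V$ therefore all have the same normalization. They also have the same length, so $V$ is isolated in $K$. A connected set with two or more points has no isolated points. Hence $K$ is a single point.
\endproof

\noindent{\bf Proof of Statement 3:}
Let $\Omega$ be the set in question. For $|p|\leq1$, let $L(p)$ be the period of $V_p=(p,-\sqrt{1-|p|^2})$. If $p\in\Omega$, then the only critical point of $U_p$ is a nondegenerate minimum, and $L(p)<\infty$. Otherwise $U_p$ is monotone and $L(p)=\infty$. By Statement 2, the map $p\to E(L(p)V_p)$ is a continuous bijection from $\Omega$ to $\partial N$. The image of $p$ lies at distance $L(p)$ from the identity, and the sets $\{L\leq r\}$ are compact by Lemma \ref{cont}. So the map is proper, and hence a homeomorphism.
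\endproof

\subsection{Proof of the Sphere Theorem}

By \S\ref{metric} we may use the canonical metric. For $0\leq s<1$, the map $(x,z)\to(sx,z)$ strictly shortens each path along which $x$ is nonconstant. Apply this to minimizers. We see that the distance from the identity increases strictly along each horizontal ray $\{(sx,z):s\geq0\}$ with $x\neq 0$. It starts at $|z|$ and tends to $\infty$.

Thus each such ray with $|z|<r$ meets $S_r$ exactly once, and the only other points of $S_r$ are the poles $(0,\pm r)$. The map
$$(x,z)\to\Big(\sqrt{r^2-z^2}\,\frac x{|x|},\ z\Big),$$
extended so as to fix the poles, is a continuous bijection from the compact set $S_r$ to a round sphere. Hence it is a homeomorphism.

Now assume the period rule, so that $\partial N$ is the cut locus. Metric spheres are smooth away from the cut locus. Suppose that $S_r$ is a $C^2$ hypersurface near some $g\in S_r\cap\partial N$. The point $g$ is not a pole, and the horizontal ray through $g$ shows that one side of this hypersurface lies outside the ball. A $C^2$ hypersurface is touched at each point by small metric balls on both sides. So there is a point $g'$ outside the ball with $d(g',S_r)=d(g',g)>0$. Every path from the identity to $g'$ meets $S_r$, so $d(0,g')=r+d(g,g')$. A perfect segment ending at $g$ therefore extends to a longer minimizer. This contradicts Lemma \ref{partner}.

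\subsection{Three Consequences}\label{conseq}

\noindent{\bf Proof of Corollary \ref{agm}:}
The metric in Equation \ref{solc} obeys the period rule, by the Main Theorem. It has the form $\ip{Q^{-1}dx}{dx}+dz^2$ with
$$Q=\begin{pmatrix}e^{2z}&c\\c&e^{-2z}\end{pmatrix}.$$
Our geodesic has momentum $(p_1,p_2)$ and potential $p_1^2e^{2z}+p_2^2e^{-2z}+2cp_1p_2$. So its height function and its time period do not depend on $c$. The result now follows from the case $c=0$, which is [{\bf CS}, Theorem 1.1].
\endproof

\begin{corollary}
Let $A$ be symmetric, with largest eigenvalue $a>0$ and smallest eigenvalue $-b<0$. The injectivity radius of $G_A$ is $\pi\sqrt{2/(ab)}$.
\end{corollary}

\startproof
We must minimize $L$. Take $A$ diagonal. Each eigenvalue satisfies $a_i^2\leq(a-b)a_i+ab$, and $U\leq1$ along a unit speed geodesic. Hence $w\leq2ab-2(a-b)\ddot z$. For constant height this gives $L\geq2\pi/\sqrt{2ab}$. Equality holds when $p$ has components $\sqrt{b/(a+b)}$ and $\sqrt{a/(a+b)}$ along unit eigenvectors for $a$ and $-b$. For nonconstant periodic height, Wirtinger's inequality and Equation \ref{hill} give
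$$\frac{4\pi^2}{L^2}\int_0^L\dot z^2\leq\int_0^L\ddot z^2=\int_0^Lw\dot z^2\leq2ab\int_0^L\dot z^2,$$
which yields the same bound.
\endproof

Finally, let $n=2$, and suppose that $e_1=(1,0)$ is not an eigenvector of $A$. Consider the sub-Riemannian structure with orthonormal frame $\partial_z$, $e^{zA}e_1$. Put $Q_\epsilon=e^{zA}{\rm diag}(1,\epsilon^2)e^{zB}$. The normal geodesics satisfy Equation \ref{geo} with $Q=Q_0$, and we define their periods as before.

\begin{corollary}
If $\det A\leq0$, then small and perfect sub-Riemannian segments are minimizers.
\end{corollary}

\startproof
For $\epsilon>0$, $Q_\epsilon$ defines a left-invariant Riemannian metric whose distance $d_\epsilon$ is at most the sub-Riemannian distance $d_0$. Let $\gamma_0$ be a small segment starting at the identity and defined on $[0,1]$. Let $\gamma_\epsilon$ be the geodesic for $Q_\epsilon$ with the same $p$ and $\dot z(0)$. For small $\epsilon$ it minimizes, by Lemma \ref{cont} and the Main Theorem. Hence $d_0(0,\gamma_\epsilon(1))\geq{\rm length}(\gamma_\epsilon)$. Since $d_0$ is continuous, we can let $\epsilon\to0$ to see that $\gamma_0$ minimizes. Perfect segments follow by continuity.
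\endproof

So, when $\det A<0$, the upper bound for the cut time in [{\bf DGNQ}] is an equality.

\section{Technical Calculations}

\subsection{The Second Variation}\label{second}

The index form is the coefficient of $s^2$ in $\int(\dot z^2+\ip{Q^{-1}\dot x}{\dot x})dt$ when we replace the geodesic $(x,z)$ by $(x+s\xi,z+sh)$. The integrand of this coefficient is
$$\dot h^2+\ip{Q^{-1}\dot\xi}{\dot\xi}+2h\ip{(Q^{-1})'\dot x}{\dot\xi}+\tfrac12h^2\ip{(Q^{-1})''\dot x}{\dot x}.$$
Since $\dot x=Qp$, we have
$$(Q^{-1})'\dot x=-Q^{-1}Q'p,\qquad\tfrac12\ip{(Q^{-1})''\dot x}{\dot x}=\ip{Q^{-1}Q'p}{Q'p}-w.$$
Substituting these gives Equation \ref{index}.

\subsection{The Weighted Inequality}\label{hardyproof}

Here we prove Lemma \ref{hardy}, using Picone's identity. Let $\phi=e^{\theta z/3}\dot z$. This function is positive on $(0,\ell)$ and has simple zeros at the ends. We have
$$e^{-\theta z}\dot\phi=e^{-2\theta z/3}\big(\ddot z+\tfrac13\theta\dot z^2\big).$$
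When we differentiate again, the terms in $\dot z\ddot z$ cancel. This is the reason for the exponent $1/3$. By Equation \ref{hill},
$$\frac d{dt}\big(e^{-\theta z}\dot\phi\big)=e^{-2\theta z/3}\big(\dddot z-\tfrac29\theta^2\dot z^3\big)=-e^{-\theta z}W_\theta\,\phi.$$
It follows that
$$e^{-\theta z}\big(\dot F^2-W_\theta F^2\big)=e^{-\theta z}\Big(\dot F-\frac{\dot\phi}\phi F\Big)^2+\frac d{dt}\Big(e^{-\theta z}\frac{\dot\phi}\phi F^2\Big).$$
The last term integrates to zero, because $F^2/\phi\to0$ at both ends. The square vanishes identically exactly when $F/\phi$ is constant. This proves the lemma.

\subsection{Monotonicity of the Period}\label{monoproof}

Here we prove Lemma \ref{mono}. The idea is to work with $\log U$ instead of $U$, and then to use the classical methods of R. Schaaf [{\bf Sc}] and of S.-N. Chow and D. Wang [{\bf CW}]. The concavity in Part 1 is a form of Schaaf's condition, and Equation \ref{CW} is a criterion of Chow--Wang type. We include the details.

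\medskip\noindent{\bf 1. The Shape of the Potential:}
The vectors $p_+$ and $p_-$ are linearly independent. Let $c\in(-1,1)$ be the cosine of the angle between them, and let $r=(a+b)z+\log(|p_+|/|p_-|)$. Then
$$U=2|p_+||p_-|\,e^{(a-b)z}(\cosh r+c),$$
which tends to $\infty$ at both ends. Define
$$u=\frac{U'}{2U}=\frac{a-b}2+\frac{a+b}2v,\qquad v=\frac{\sinh r}{\cosh r+c},\qquad\chi=\frac{1+c\cosh r}{\cosh r+c}.$$
Direct calculation gives
\begin{equation}\label{chi}
\chi^2+(1-c^2)v^2=1,\qquad\chi-c=\frac{1-c^2}{\cosh r+c}>0,
\end{equation}
\begin{equation}\label{uprime}
u'=\frac{(a+b)^2}{2(1-c^2)}\,\chi(\chi-c).
\end{equation}
So $Z=\{u'>0\}=\{\chi>0\}$ is an open interval. If $c\geq0$ then $Z=\R$. If $c<0$ then $Z$ is bounded, and $u$ decreases on each side of it. In both cases $u\to-b$ at $-\infty$ and $u\to a$ at $+\infty$. Consequently $u$ has exactly one zero $z_0$, this zero lies in $Z$, and $u(\R)\subset\overline{u(Z)}$. This proves the assertions about $U_p$.

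On $Z$ we use $u$ as a coordinate, and we set $R(u)=(u')^{1/3}$. By Equation \ref{chi}, the graph of $\chi$ as a function of $u$ lies in the upper half of an ellipse. So $\chi$ and $\chi-c$ are positive and concave, and hence so is their geometric mean. By Equation \ref{uprime}, $R$ is a positive multiple of the $2/3$ power of this mean. Therefore $R$ is concave.

\medskip\noindent{\bf 2. An Inequality:}
Let $\Phi=\frac12\log(U/U(z_0))\geq0$, so that $\Phi'=u$. Let $\kappa=-R_u(0)/R(0)$, where the subscript denotes a derivative. We claim that
\begin{equation}\label{CW}
u^2-2\Phi u'\geq\kappa u^3\qquad\mbox{on all of }\R.
\end{equation}
By concavity, $0<R(u)\leq R(0)(1-\kappa u)$ on $Z$. Since $u(\R)\subset\overline{u(Z)}$, we have $1-\kappa u\geq0$ everywhere. This proves the claim outside $Z$, where $u'\leq0$.

On $Z$ the claim says that $D=(u^2-\kappa u^3)/R^3-2\Phi$ is nonnegative. Using $\Phi_u=u/R^3$ we compute
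$$D_u=-\frac{3u^2}{R^4}\Big(\kappa R+(1-\kappa u)R_u\Big).$$
The expression in parentheses vanishes at $u=0$, and its derivative is $(1-\kappa u)R_{uu}\leq0$. So $D$ is smallest at $u=0$, where it is zero. This proves the claim.

\medskip\noindent{\bf 3. The Period Integral:}
The function $\sigma={\rm sign}(z-z_0)\sqrt{2\Phi}$ is a diffeomorphism of $\R$. Let $z=\psi(\sigma)$ be its inverse. For $\sigma\neq0$,
$$\psi'=\frac\sigma u>0,\qquad\psi''=\frac{u^2-2\Phi u'}{u^3}.$$
By Equation \ref{CW}, $\psi''(\sigma)\geq\kappa\geq\psi''(-\sigma)$ for $\sigma>0$. Thus the positive function $M(\sigma)=\psi'(\sigma)+\psi'(-\sigma)$ has $M'\geq0$ on $(0,\infty)$.

Define $\rho>0$ by $e^{-\rho^2}=s^2U(z_0)$, so that $s^2U=e^{\sigma^2-\rho^2}$. A half turn with momentum $sp$ has $\dot z=\sqrt{1-s^2U}$. Substituting $\sigma=\rho\sin\theta$, we get
$$\ell(s)=\int_{-\rho}^\rho\frac{\psi'(\sigma)\,d\sigma}{\sqrt{1-e^{\sigma^2-\rho^2}}}=\int_0^{\pi/2}M(\rho\sin\theta)\,k(\rho\cos\theta)\,d\theta,$$
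where
$$k(y)=\frac y{\sqrt{1-e^{-y^2}}}=\Big(\int_0^1e^{-ty^2}dt\Big)^{-1/2}.$$
The second formula shows that $k$ is smooth and positive, with $k'>0$ on $(0,\infty)$. Hence $d\ell/d\rho>0$. Since $d\rho/ds<0$, we have $d\ell/ds<0$, as desired.

\section{References}

{\parindent=0pt \parskip=8pt

[{\bf BSB}] Y. A. Butt, Yu. L. Sachkov and A. I. Bhatti, {\it Cut locus and optimal synthesis in sub-Riemannian problem on the Lie group SH(2)\/}, J. Dyn. Control Syst. {\bf 23} (2017).

[{\bf C}] M. P. Coiculescu, {\it An Interpolation from Sol to Hyperbolic Space\/}, arXiv:2005.06430.

[{\bf CS}] M. P. Coiculescu and R. E. Schwartz, {\it The Spheres of Sol\/}, Geom. Topol. {\bf 26} (2022); arXiv:1911.04003.

[{\bf CW}] S.-N. Chow and D. Wang, {\it On the monotonicity of the period function of some second order equations\/}, \v Casopis P\v est. Mat. {\bf 111} (1986), 14--25.

[{\bf DGNQ}] A. Da Silva, L. Grama, D. D. Novaes and M. Quispe Tusco, {\it Maxwell Strata in the sub-Riemannian problem on solvable, nonnilpotent regular three-dimensional Lie groups\/}, arXiv:2602.17782.

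[{\bf G}] M. Grayson, {\it Geometry and Growth in Three Dimensions\/}, Ph.D. thesis, Princeton University (1983).

[{\bf GL}] R. I. Garc\'ia-Lara, {\it Volume entropy of a family of rank one, split-solvable Lie groups of Abelian type\/}, arXiv:2410.10631.

[{\bf KN}] S. Kobayashi and K. Nomizu, {\it Foundations of Differential Geometry\/}, Vol. II, Wiley (1969).

[{\bf S}] R. E. Schwartz, {\it On Area Growth in Sol\/}, arXiv:2004.10622.

[{\bf Sc}] R. Schaaf, {\it A class of Hamiltonian systems with increasing periods\/}, J. Reine Angew. Math. {\bf 363} (1985), 96--109.

[{\bf T1}] M. Troyanov, {\it L'horizon de SOL\/}, Exposition. Math. {\bf 16} (1998), 441--479.

[{\bf T2}] M. Troyanov, {\it The Choreography of Geodesics in SOL\/}, arXiv:2601.03726.

}

\end{document}
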